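\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Toda systems with sign-changing potentials]{Existence and compactness results for Toda systems with sign-changing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toda systems, Sign-changing potentials, A priori estimates, Min-max schemes.}
\subjclass[2020]{35J50, 35B45, 35R01.}

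\begin{document}

\begin{abstract}
We study the Toda system of an arbitrary semisimple Lie algebra on a closed surface, possibly with singular sources, when the potentials change sign. We prove that the solutions form a compact set for all non-critical parameters, provided that some vector field crosses every nodal line towards its positive side. This condition is generic, and it also holds when the potentials have the same regular nodal line and the same sign. We deduce existence of solutions for arbitrarily large parameters, under assumptions on the topology of the positive regions.

We also show that, in contrast with the scalar case, regularity of the nodal lines is not enough for compactness. When two nodal lines become tangent with opposite normals, solutions of the $SU(3)$ system blow up for an open set of parameters.
\end{abstract}

\maketitle

\section{Problem}\label{s:intro}

Let $(\Sigma,g)$ be a closed, connected, oriented surface of area $1$, and let $A=(a_{ij})$ be the Cartan matrix of a complex semisimple Lie algebra of rank $N$. This paper is about the Toda system
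\begin{equation}\label{toda0}
-\Delta \tilde u_i=\sum_{j=1}^N a_{ij}\rho_j\left(\frac{h_je^{\tilde u_j}}{\int_\Sigma h_je^{\tilde u_j}}-1\right)-4\pi\sum_{l=1}^m\alpha_{il}(\delta_{p_l}-1),\qquad i=1,\dots,N.
\end{equation}
The parameters $\rho_j$ are positive, $p_1,\dots,p_m$ are distinct points ($m\ge0$), $\alpha_{il}\geq0$, and the potentials $h_j$ are smooth. Solutions are required to satisfy $\int_\Sigma h_je^{\tilde u_j}>0$.

System \eqref{toda0} arises from vortices in non-abelian Chern--Simons theory \cite{Yang} and from holomorphic curves in projective spaces \cite{JW2}. The most studied case is that of $SU(3)$, where $N=2$ and $a_{12}=a_{21}=-1$. For $N=1$ one finds the mean field equation with parameter $2\rho_1$. In its geometric form $h_1$ is a prescribed Gaussian curvature, which need not have a sign.

Let $G$ be the Green function, so that $-\Delta G(\cdot,y)=\delta_y-1$ and $\int_\Sigma G(\cdot,y)=0$, and set
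\[
\kappa_i=\exp\Big(-4\pi\sum_l\alpha_{il}G(\cdot,p_l)\Big),\qquad K_i=\kappa_ih_i .
\]
Near $p_l$ the weight $\kappa_i$ behaves like $\dist(\cdot,p_l)^{2\alpha_{il}}$. Subtracting $\log\kappa_i$ and a suitable constant from $\tilde u_i$, we arrive at the equivalent system
\begin{equation}\label{toda}
-\Delta v_i=K_ie^{u_i}-\rho_i,\qquad u=Av,\qquad i=1,\dots,N.
\end{equation}
Its $H^1$ solutions are of class $C^2$, and smooth away from the points $p_l$.

For positive potentials the theory is well developed. The energy is bounded from below when all $\rho_i\le4\pi$, see \cite{JW1}. Compactness for non-critical parameters was obtained for $SU(3)$ in \cite{JLW,BatMan,LWYZ}, and for the types $A_N$, $B_N$, $C_N$, $G_2$ in \cite{LYZ}. For $SU(3)$, Malchiodi and Ruiz \cite{MR} found solutions when $m=0$ and $\rho\in(4\pi,8\pi)^2$. Battaglia, Jevnikar, Malchiodi and Ruiz \cite{BJMR} treated all non-critical parameters in positive genus, and Battaglia \cite{Bat} extended their scheme to other matrices. The degree of the $SU(3)$ system is the subject of the recent papers \cite{LLWYZ1,LLWYZ2}.

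For one equation with a sign-changing potential, De Marchis and L\'opez-Soriano \cite{DL} showed, on the sphere, that the positive region takes the place of the surface. Solutions are bounded where the potential is negative or small, and the topology of the positive region produces critical points through the barycenter scheme of \cite{DM}. The case of a general surface was settled by De Marchis, L\'opez-Soriano and Ruiz \cite{DLR}; see also \cite{Wu}. In \cite{DL,DLR} the estimate near the nodal line is obtained by moving planes, following Chen and Li \cite{CL}.

For systems with sign-changing potentials much less is known. Sun and Zhu \cite{SZ1,SZ2} proved existence results for $SU(3)$ with $\max\{\rho_1,\rho_2\}=4\pi$, where the energy is still bounded from below; see also \cite{LSW} for a flow approach. To our knowledge, compactness and existence beyond this range have remained open, even for $SU(3)$ with $h_1=h_2$. There are two obstacles. First, \eqref{toda} fixes $\int_\Sigma K_ie^{u_i}$ but not $\int_\Sigma|K_i|e^{u_i}$, and blow-up analysis needs a bound on the latter. Second, the coupling coefficient $a_{ij}K_ie^{u_i}$ changes sign across the nodal line of $h_i$, so the comparison principle needed for moving planes is lost.

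\medskip

Here we solve both problems. We write
\[
\Sigma_i^+=\{h_i>0\},\qquad \Gamma_i=\{h_i=0\},\qquad \Gamma=\Gamma_1\cup\dots\cup\Gamma_N .
\]
An obvious necessary condition for solvability is
\begin{enumerate}[label=(H1),ref=(H1)]
\item\label{H1} $\Sigma_i^+\neq\emptyset$ for every $i$.
\end{enumerate}
On the nodal lines we assume
\begin{enumerate}[label=(H2),ref=(H2)]
\item\label{H2} for every $x\in\Gamma$, the convex hull of $\{\nabla h_i(x):h_i(x)=0\}$ does not contain $0$;
\end{enumerate}
\begin{enumerate}[label=(H3),ref=(H3)]
\item\label{H3} $p_l\notin\Gamma$ for every $l$.
\end{enumerate}
Hypothesis \ref{H2} implies that $0$ is a regular value of each $h_i$, and for $N=1$ it says nothing more. It holds if the nodal lines are regular and cross transversally without triple points, so it is an open and dense condition. It also holds if the nodal lines are regular and all the regions $\Sigma_i^+$ coincide.

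Next we define the critical parameters. The reflections $s_j(\xi)=\xi-(A\xi)_je_j$ of $\R^N$ generate the Weyl group, which is finite. Let $W_l$ be the subgroup generated by the $s_j$ with $h_j(p_l)>0$, let $\omega_l=A^{-1}(\alpha_{1l},\dots,\alpha_{Nl})$, and set
\[
\Lambda_i=(0,+\infty)\cap\Big\{4\pi n+4\pi\sum_{l=1}^m(\omega_l-\tau_l\omega_l)_i\ :\ n\in\Z,\ \tau_l\in W_l\Big\}.
\]
This is a finite union of arithmetic progressions. It contains $4\pi\N=\{4\pi,8\pi,\dots\}$, and it equals $4\pi\N$ if $m=0$. We call $\rho\in(0,+\infty)^N$ \emph{non-critical} if $\rho_i\notin\Lambda_i$ for all $i$. In that case we define integers $k_i\ge0$ by
\begin{equation}\label{box}
\rho_i\in\big(4\pi k_i,4\pi(k_i+1)\big).
\end{equation}

Our first result concerns potentials with a common positive region.

\begin{theorem}\label{t:common}
Assume that $0$ is a regular value of each $h_i$, that $\Sigma_1^+=\dots=\Sigma_N^+=\Sigma^+$, and that \ref{H3} holds. Let $\rho$ be non-critical. If $\Sigma^+$ has more than $\max_ik_i$ connected components, or if one of them is not simply connected, then \eqref{toda} has a solution.
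\end{theorem}

It is a special case of a theorem in which the positive regions may differ. Let $\mathcal I$ be the set of indices $i$ for which $\Sigma_i^+$ has at most $k_i$ connected components, and consider the assumption
\begin{enumerate}[label=(H4),ref=(H4)]
\item\label{H4} for each $i\in\mathcal I$ there is a smooth simple closed curve $\gamma_i\subset\Sigma_i^+$ which is a retract of $\overline{\Sigma_i^+}$, and $\gamma_i\cap\gamma_j=\emptyset$ whenever $i,j\in\mathcal I$ and $a_{ij}<0$.
\end{enumerate}

\begin{theorem}\label{t:exist}
If $\rho$ is non-critical and \ref{H1}, \ref{H2}, \ref{H3}, \ref{H4} hold, then \eqref{toda} has a solution.
\end{theorem}

In the range considered in \cite{MR} no topological assumption is needed.

\begin{theorem}\label{t:square}
Consider the $SU(3)$ system with $m=0$. Assume that $0$ is a regular value of $h_1$ and $h_2$, and that $\Sigma_1^+=\Sigma_2^+\ne\emptyset$. Then \eqref{toda} has a solution for every $\rho\in(4\pi,8\pi)^2$.
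\end{theorem}

These theorems rest on the following compactness result, which is the core of the paper.

\begin{theorem}\label{t:compact}
Let $h=(h_1,\dots,h_N)$ satisfy \ref{H2} and \ref{H3}, and let $\rho$ be non-critical. Let $v^n$ solve \eqref{toda} with smooth potentials $h^n\to h$ in $C^2(\Sigma)$ and parameters $\rho^n\to\rho$. Then a subsequence of $v^n$ converges in $C^2(\Sigma)$.
\end{theorem}

We follow the plan of \cite{DL}: we bound $u_i$ where $h_i$ is small, and we run the min-max argument in the positive regions. The bound is obtained without moving planes, in two steps. The first is an $L^1$ estimate for $v$ modulo constants. It extends to systems the use of Kato's inequality in \cite{DLR}; the new point is to choose the constants by solving a finite dimensional obstacle problem for $A$. The second step is a Pohozaev identity for a vector field which crosses all the nodal lines and is conformal near them. Its quadratic term vanishes near $\Gamma$, where we have no control, and it yields a bound on the volumes $\int_\Sigma\kappa_ie^{u_i}$. Pohozaev identities have been used before in place of moving planes to exclude boundary blow-up, see for instance \cite{RW}.

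The min-max scheme uses the disjoint curves and the test functions of \cite{BJMR,Bat}, placed in the positive regions. We replace the projection onto a join of barycenter spaces by finitely many moments, and the improved Moser--Trudinger inequalities by a duality argument in the spirit of \cite{SW}.

\begin{remark}
For $m\geq1$ we do not claim that the sets $\Lambda_i$ are minimal. For $N=1$ a smaller set is given in \cite{DLR}.
\end{remark}

Finally we show that neither \ref{H4} nor \ref{H2} can be dropped. In the next two statements $m=0$, and $\Sigma$ is the round sphere of area $1$, whose points we label by unit vectors $(x_1,x_2,x_3)$. The first is an obstruction of Kazdan--Warner type \cite{KW}.

\begin{proposition}\label{p:nonex}
If $h_i=x_3$ and $(A\rho)_i\ge8\pi$ for all $i$, then \eqref{toda} has no solution.
\end{proposition}

The second describes a loss of compactness which, by \cite{DLR}, cannot occur for a single equation.

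\begin{theorem}\label{t:noncompact}
Consider the $SU(3)$ system with the potentials
\[
h_1=x_3-\tfrac12,\qquad h_2=x_1\sin t+x_3\cos t-\tfrac12,\qquad t\in[0,\pi].
\]
For every $\rho\in(4\pi,8\pi)^2$ there are $t_n\to2\pi/3$ and solutions of \eqref{toda} with $t=t_n$ such that $\int_\Sigma(e^{u_1^n}+e^{u_2^n})\to+\infty$.
\end{theorem}

Here $\rho$ is non-critical and both nodal lines are regular circles for every $t$. Hypothesis \ref{H2} fails only for $t=2\pi/3$, at the point where the two positive caps touch.

Section~\ref{s:prel} collects the tools. Section~\ref{s:comp} contains the a priori estimates and the proof of Theorem~\ref{t:compact}. Section~\ref{s:low} deals with the low sublevels of the energy, and the remaining results are proved in Section~\ref{s:proofs}.

\section{Notations and preliminaries}\label{s:prel}

Integrals without a domain are taken over $\Sigma$. We write $\bar f=\int f$, $f^\pm=\max\{\pm f,0\}$ and $G*f=\int G(\cdot,y)f(y)$. Geodesic balls are denoted by $B_x(r)$, Euclidean discs centered at $0$ by $D_r$, and the $r$-neighborhood of a set $Y$ by $(Y)^r$. Inequalities between vectors are meant componentwise. The letter $u$ always stands for $Av$.

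There are $d_i>0$ such that
\begin{equation}\label{matrix}
a_{ii}=2,\qquad a_{ij}\le0\ \ (i\neq j),\qquad (b_{ij})=(d_ia_{ij})\ \text{is symmetric and positive definite}.
\end{equation}
If $A\xi\ge0$, then $0\le\sum b_{ij}\xi_i^-\xi_j\le-\sum b_{ij}\xi_i^-\xi_j^-$, so $\xi\geq0$. Thus $A^{-1}$ has nonnegative entries, and $A^{-1}(1,\dots,1)$ has positive entries.

\subsection{The Brezis--Merle inequality}
We use the inequality of \cite{BM} in the following form.

\begin{lemma}\label{l:BM}
If $\|f\|_{L^1(\Sigma)}\le M$ and $\int_{B_x(r)}f^+\le a<4\pi$, then $\int_{B_x(r/2)}e^{G*f}\le C(M,a,r)$.
\end{lemma}

\begin{proof}
Let $R$ be the diameter of $\Sigma$, and let $P$ be a probability measure such that $f^+dV_g\le aP$ in $B_x(r)$. For $y\in B_x(r/2)$ we have
\[
G*f(y)\le C+\frac a{2\pi}\int\log\frac R{\dist(y,\cdot)}\,dP .
\]
By Jensen's inequality $e^{G*f(y)}\le C\int\dist(y,\cdot)^{-a/2\pi}dP$. We integrate in $y$ and use $a/2\pi<2$.
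\end{proof}

\subsection{The Pohozaev identity and conformal vector fields}
For a vector field $X$, let $\D X$ be the trace-free symmetric part of $\nabla X$. Suppose that $v$ solves \eqref{toda} and that $X$ is smooth and vanishes near the points $p_l$. Multiplying the $i$-th equation by $d_iX\cdot\nabla u_i$, summing, and integrating by parts, we get
\begin{equation}\label{poho}
\sum_id_i\int\dive(K_iX)e^{u_i}=\sum_id_i\rho_i\int u_i\dive X-\sum_{i,j}b_{ij}\int\D X(\nabla v_i,\nabla v_j).
\end{equation}
Since $\D X$ is trace-free, the last term can be controlled without any bound on the Dirichlet energy. This cancellation is familiar from the work of Delort \cite{Del}; for Toda systems see \cite{OS}.

\begin{lemma}\label{l:bilinear}
Let $S$ be a smooth trace-free symmetric $2$-tensor with compact support in an open set $\Omega\subset\Sigma$. Then for all $\varphi,\psi\in C^2(\Sigma)$
\[
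\Big|\int S(\nabla\varphi,\nabla\psi)\Big|\le C(S,\Omega)\int_\Omega\big(|\varphi|+|\Delta\varphi|\big)\int_\Omega\big(|\psi|+|\Delta\psi|\big).
\]
\end{lemma}

\begin{proof}
By a partition of unity we may work in a conformal chart. There the integral equals $\mathrm{Re}\int s\varphi_z\psi_z\,dx$ for some $s\in C_c^\infty(\Omega;\mathbb C)$. Let $\eta\in C_c^\infty(\Omega)$ equal $1$ near $\supp s$. The interior $W^{1,1}$ estimate for the Laplacian gives $\|\Delta(\eta\varphi)\|_{L^1}\le C\int_\Omega(|\varphi|+|\Delta\varphi|)$. So we may assume that $\varphi$ and $\psi$ have compact support, and then $\varphi_z=\frac1{4\pi z}*\Delta\varphi$ and $\psi_z=\frac1{4\pi z}*\Delta\psi$. The function $\xi=\frac1{\pi z}*s$ is Lipschitz and satisfies $\xi_{\bar z}=s$. Hence
\[
\int s\varphi_z\psi_z=-\frac14\int\xi\,(\psi_z\Delta\varphi+\varphi_z\Delta\psi)=-\frac1{16\pi}\iint\frac{\xi(z)-\xi(\zeta)}{z-\zeta}\,\Delta\varphi(z)\,\Delta\psi(\zeta),
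\]
and the last kernel is bounded.
\end{proof}

The next lemma is the only place where \ref{H2} is used in full. Its proof adapts that of the Hartogs--Rosenthal approximation theorem \cite{HR}.

\begin{lemma}\label{l:field}
Assume \ref{H2} and \ref{H3}. There is a smooth vector field $X$, vanishing near the points $p_l$, such that $\D X=0$ near $\Gamma$ and $X\cdot\nabla h_i\ge2$ on $\Gamma_i$ for every $i$.
\end{lemma}

\begin{proof}
By \ref{H2} and the separation theorem, each point has a neighborhood $U$ which carries a vector field $Z$ with $Z\cdot\nabla h_i>0$ on $\Gamma_i\cap U$ for all $i$. A partition of unity and a rescaling give a smooth field $X_0$ with $X_0\cdot\nabla h_i\ge3$ on $\Gamma_i$.

In conformal charts $\D$ is, up to a factor, the Cauchy--Riemann operator, so it is elliptic. The kernel $\mathcal Q$ of its adjoint is finite dimensional and consists of the real parts of holomorphic quadratic differentials. Fix a smooth $\chi\ge0$, $\chi\not\equiv0$, supported away from $\Gamma$. By analyticity, $\int\chi\langle q,q'\rangle$ is a scalar product on $\mathcal Q$.

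Let $\eta:\Sigma\to[0,1]$ be smooth and equal to $1$ near $\Gamma$. There is a unique $q\in\mathcal Q$ such that $S=\eta\,\D X_0-\chi q$ is $L^2$-orthogonal to $\mathcal Q$, and $\|S\|_{L^4}\le C\|\eta\|_{L^4}$. By elliptic theory there is a smooth field $Y$ with $\D Y=S$ and
\[
\|Y\|_{L^\infty}\le C\|Y\|_{W^{1,4}}\le C\|\eta\|_{L^4},
\]
where $C$ does not depend on $\eta$. Since $\Gamma$ has area zero, we can choose $\eta$ so that $(X_0-Y)\cdot\nabla h_i\ge2$ on $\Gamma_i$. Moreover $\D(X_0-Y)=0$ near $\Gamma$. It remains to multiply $X_0-Y$ by a cut-off function equal to $1$ near $\Gamma$ and to $0$ near the points $p_l$.
\end{proof}

\subsection{Quantization of local masses}
For positive potentials the local masses are studied in \cite{JLW,LWYZ,LYZ}. In our situation the components which do not blow up act on the others as potentials of limited regularity. We therefore give a direct proof of what we need. The use of holonomy goes back to \cite{JW2,JLW}.

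\begin{lemma}\label{l:quant}
Let $A$ be a Cartan matrix of rank $N$, and let $\omega\in\R^N$ satisfy $A\omega\ge0$. Let $V^n:D_1\setminus\{0\}\to\R^N$ be smooth, set $U^n=AV^n$, and assume that
\[
V^n-2\omega\log|z|\in C^1(D_1),\qquad |\Delta V_i^n+e^{U_i^n}|\le C\quad\text{in }D_1\setminus\{0\}.
\]
Assume also that $e^{U_i^n}dx$ converges weakly to a finite measure, whose mass at $0$ is $\sigma_i$. Then $\frac\sigma{4\pi}\in\omega-\tau\omega+\Z^N$ for some $\tau$ in the Weyl group.
\end{lemma}

\begin{proof}
Take the semisimple Lie algebra with Chevalley generators satisfying
\[
[H_i,H_j]=0,\quad [H_j,E_i]=a_{ij}E_i,\quad[H_j,F_i]=-a_{ij}F_i,\quad[E_i,F_j]=\delta_{ij}H_i .
\]
Its compact real form is generated by $\ii H_j$, $E_j-F_j$ and $\ii(E_j+F_j)$. Let $\mathcal G$ be the corresponding simply connected compact group, realized by unitary matrices. Write $H(\xi)=\sum\xi_jH_j$ and, for $\xi\in\R^N$, $\mathbf e(\xi)=\exp(-2\pi\ii H(\xi))$. Two elements of a maximal torus are conjugate exactly when they lie in one Weyl orbit, and the integral lattice of a simply connected compact group is its coroot lattice \cite[Chapters IV and V]{BtD}. Hence $\mathbf e(\xi)$ and $\mathbf e(\xi')$ are conjugate in $\mathcal G$ if and only if $\xi'\in\tau\xi+\Z^N$ for some $\tau$ in the Weyl group.

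Dropping the index $n$, we consider the $\mathcal G$-connection $d+\Theta$ on $D_1\setminus\{0\}$, where
\[
\Theta=\tfrac12\big(H(V_z)\,dz-H(V_{\bar z})\,d\bar z\big)+\tfrac12\sum_je^{U_j/2}(E_j\,dz-F_j\,d\bar z).
\]
The commutation relations give
\[
d\Theta+\Theta\wedge\Theta=-\tfrac14\sum_j(\Delta V_j+e^{U_j})H_j\,dz\wedge d\bar z ,
\]
so the curvature is bounded uniformly in $n$. Let $P_n(r)\in\mathcal G$ be the holonomy along $\partial D_r$. By Duhamel's formula, the fundamental solutions of two linear ODEs with skew-Hermitian coefficients differ at most by the $L^1$ distance between the coefficients. We use this fact twice.

First, on $\partial D_r$ we have $\Theta(\partial_\theta)=\frac\ii2H(r\partial_rV)+O(\sum_jre^{U_j/2})$. Set
\[
M_n(r)=\Big(\int_{D_r}e^{U_j^n}\Big)_{j=1,\dots,N},\qquad L_n(r)=\sum_j\int_{\partial D_r}e^{U^n_j/2}ds .
\]
Since $\int_{\partial D_r}\partial_rV^n\,ds=4\pi\omega-M_n(r)+O(r^2)$, we obtain
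\begin{equation}\label{hol}
\Big|P_n(r)-\mathbf e\Big(\omega-\frac{M_n(r)}{4\pi}\Big)\Big|\le C\big(r^2+L_n(r)\big).
\end{equation}
In particular $P_n(s)\to\mathbf e(\omega)$ as $s\to0$, for fixed $n$.

Second, on $\{s\le|z|\le r\}$ we pass to a gauge in which $\Theta(\partial_r)=0$. In this gauge $\partial_r\Theta(\partial_\theta)$ is the curvature evaluated on $(\partial_r,\partial_\theta)$, which is $O(|z|)$. Hence $P_n(r)$ is within distance $Cr^2$ of a conjugate of $P_n(s)$. Letting $s\to0$, we see that it is within distance $Cr^2$ of the conjugacy class of $\mathbf e(\omega)$.

Choose $s_n\to0$ so slowly that both $M_n(s_n)$ and $M_n(2s_n)$ tend to $\sigma$. By the Cauchy--Schwarz inequality there is $r_n\in[s_n,2s_n]$ with
\[
L_n(r_n)^2\le C|M_n(2s_n)-M_n(s_n)|\to0 .
\]
Then \eqref{hol} gives $P_n(r_n)\to\mathbf e(\omega-\frac\sigma{4\pi})$. Conjugacy classes are compact, so this limit is conjugate to $\mathbf e(\omega)$.
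\end{proof}

\subsection{Parity of the degree}
The following congruence is classical, see \cite{KZ}. We recall its proof.

\begin{lemma}\label{l:parity}
Let $E=E_+\oplus E_-$ be an orthogonal splitting of a Hilbert space, and let $\iota(v_++v_-)=v_+-v_-$. Let $F=\mathrm{Id}-T$, where $T$ is smooth, compact and commutes with $\iota$. If $F\ne0$ on the boundary of a ball $B$ centered at $0$, then
\[
\deg(F,B,0)\equiv\deg(F|_{E_+},B\cap E_+,0)\pmod 2 .
\]
\end{lemma}

\begin{proof}
Composing $T$ with the orthogonal projection onto a large $\iota$-invariant subspace of finite dimension, we may assume that $\dim E<\infty$. For small $a\in E_+$ and $L\in\mathrm{End}(E_-)$, the map $F(v)-a-Lv_-$ commutes with $\iota$ and has the same two degrees. Choose $a$ to be a regular value of $F|_{E_+}$. Then choose a multiple $L$ of the identity for which the finitely many zeros in $B\cap E_+$ are nondegenerate in $E$. This property survives small changes of $(a,L)$. The map is a submersion in $(v,a,L)$ where $v_-\ne0$, so by Sard's theorem such a change makes the other zeros nondegenerate too. These come in pairs $\{v,\iota v\}$.
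\end{proof}

\section{Estimates where the potentials are small, and compactness}\label{s:comp}

In this section we fix $R>0$ and an $N$-tuple of potentials $h^0$. We consider solutions of \eqref{toda} with $\rho\in[0,R]^N$ and with smooth potentials $h$ in a sufficiently small $C^2$-neighborhood of $h^0$. Constants are independent of $h$, of $\rho$ and of the solution. The main estimate holds for critical parameters as well.

\begin{theorem}\label{t:volume}
Let $h^0$ satisfy \ref{H2} and \ref{H3}. There are $C,\eps>0$ such that, for every $i$,
\[
\int\kappa_ie^{u_i}\le C\qquad\text{and}\qquad u_i\le C\ \text{ in }\{h_i\le\eps\}.
\]
\end{theorem}

We begin with a weaker estimate, which needs only regular nodal lines.

\begin{lemma}\label{l:weak}
Assume that $0$ is a regular value of each $h_i^0$. For every solution $v$ there is $c\in\R^N$ such that $w=v-c$ satisfies
\[
w_i\ge0,\qquad u_i\le2w_i,\qquad\int w_i+\int h_i^2\kappa_ie^{u_i}\le C,\qquad i=1,\dots,N.
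\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} Choice of $c$.

Consider the closed set of those $c\in\R^N$ for which
\[
c_i\le\min_\Sigma v_i\quad\text{and}\quad(Ac)_i\le0\qquad\text{for all }i .
\]
It contains $-tA^{-1}(1,\dots,1)$ for large $t$. Each coordinate is bounded above on it, so $\sum_i c_i$ attains its maximum at some point $c$. For each $i$, one of the two constraints is then an equality. Otherwise we could increase $c_i$ slightly, since this does not increase $(Ac)_j$ for $j\ne i$. Setting $w=v-c\ge0$ and $\beta=-Ac\ge0$, we have
\begin{equation}\label{compl}
u_i=(Aw)_i-\beta_i\le2w_i-\beta_i,\qquad\text{and}\qquad\beta_i=0\ \text{ or }\ \min_\Sigma w_i=0 .
\end{equation}

\textbf{Step 2:} $\int\min\{2w_i,\beta_i\}\le C$.

This is trivial if $\beta_i=0$. Otherwise $w_i(x_0)=0$ for some $x_0$. Let $\theta$ be a smooth concave function with $\theta(t)=t$ for $t\le\beta_i/2$ and $\theta$ constant for $t\ge\beta_i/2+1$, and set $f=\theta(w_i)$. Where $\theta'(w_i)\ne0$ we have $u_i\le2$, by \eqref{compl}. Hence
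\[
-\Delta f\ge\theta'(w_i)(K_ie^{u_i}-\rho_i)\ge-C\quad\text{in }\Sigma .
\]
Since $f(x_0)=0$, Green's formula gives
\[
-\bar f=\int\big(G(x_0,\cdot)-\min G\big)(-\Delta f)\ge-C .
\]
The claim follows because $2f\ge\min\{2w_i,\beta_i\}$.

\textbf{Step 3:} Conclusion.

By \eqref{compl}, $(Aw)_i\le\min\{2w_i,\beta_i+u_i\}\le\min\{2w_i,\beta_i\}+u_i^+$. We integrate and apply $A^{-1}$, which preserves inequalities. This gives
\[
\sum_i\int w_i\le C+C\sum_i\int u_i^+ .
\]
Testing the $i$-th equation with $h_i$, we find
\[
\int h_i^2\kappa_ie^{u_i}=\rho_i\int h_i-\int w_i\Delta h_i\le C+C\int w_i .
\]
Finally, for every $\delta>0$ we have $u_i^+\le\delta h_i^2\kappa_ie^{u_i}+|\log(\delta h_i^2\kappa_i)|$ almost everywhere. Since $0$ is a regular value of $h_i^0$, the set $\{|h_i|<t\}$ has area at most $Ct$. Therefore
\[
\int u_i^+\le\delta\int h_i^2\kappa_ie^{u_i}+C(\delta).
\]
For small $\delta$, the last three displays prove the lemma.
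\end{proof}

The inequality $u_i\le2w_i$ allows us to treat the components one at a time.

\begin{lemma}\label{l:epsreg}
In the setting of Lemma~\ref{l:weak}, suppose that $\int\kappa_ie^{u_i}\le M$ and $\int_{B_x(r)}K_i^+e^{u_i}\le\pi$ for some $i$. Then $w_i\le C(M,r)$ in $B_x(r/4)$.
\end{lemma}

\begin{proof}
We have $w_i=\bar w_i+G*(K_ie^{u_i})$ with $\bar w_i\le C$. Lemma~\ref{l:BM}, applied to $3K_ie^{u_i}$, bounds $e^{3w_i}$ in $L^1(B_x(r/2))$. So $e^{u_i}\le e^{2w_i}$ is bounded in $L^{3/2}(B_x(r/2))$. The representation formula and H\"older's inequality give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:volume}]
Let $X$ be the field given by Lemma~\ref{l:field} for $h^0$. It vanishes near the points $p_l$, so $|\dive(\kappa_iX)|\le C_1\kappa_i$. If $C_2$ is large, then
\[
X\cdot\nabla h_i-C_1|h_i|+C_2h_i^2>1\quad\text{in }\Sigma
\]
for $h=h^0$, and hence for all nearby $h$. Thus $\dive(K_iX)\ge\kappa_i-C_2h_i^2\kappa_i$. By Lemma~\ref{l:weak}, the left-hand side of \eqref{poho} is at least $\sum_id_i\int\kappa_ie^{u_i}-C$.

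On the right-hand side of \eqref{poho}, the integrals $\int u_i\dive X=\int(Aw)_i\dive X$ are bounded by Lemma~\ref{l:weak}. The support of $\D X$ has a neighborhood $\Omega$ in which all the $|h_i|$ are bounded away from zero. So the same lemma bounds $\int_\Omega(|w_i|+|\Delta w_i|)$, and Lemma~\ref{l:bilinear} bounds the last term of \eqref{poho}. This proves the first estimate.

If $h_i(x)\le\eps$, then $h_i^+\le C\eps$ in $B_x(\eps)$. Hence $\int_{B_x(\eps)}K_i^+e^{u_i}\le C\eps\le\pi$ for small $\eps$, and Lemma~\ref{l:epsreg} gives $u_i(x)\le2w_i(x)\le C$.
\end{proof}

Once the volumes are bounded, blow-up can be analyzed. Step 4 below follows an idea of \cite{BatMan}.

\begin{proposition}\label{p:alt}
Assume that $0$ is a regular value of each $h_i^0$. Let $v^n$ solve \eqref{toda} with potentials $h^n\to h^0$ in $C^2$ and positive parameters $\rho^n\to\rho\in[0,+\infty)^N$. Suppose that $\int\kappa_ie^{u_i^n}\le C$ for all $i$. Then, along a subsequence, one of the following holds:
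\begin{enumerate}[label=\emph{(\roman*)}]
\item $u^n$ is bounded from above and $v^n-\bar v^n$ converges in $C^2$; if all $\rho_i>0$, then $v^n$ itself converges in $C^2$;
\item $\rho_i\in\Lambda_i$ for some $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w^n$ be given by Lemma~\ref{l:weak}. We may assume that $\kappa_ie^{u_i^n}dV_g\rightharpoonup\nu_i$. Then the measures $\mu_i^n=K_i^ne^{u_i^n}dV_g$ converge weakly to $\mu_i=h_i^0\nu_i$, and $|\mu_i^n|\rightharpoonup|\mu_i|$. Set $\sigma_i(x)=\mu_i(\{x\})$.

\textbf{Step 1:} The blow-up set.

If $\sigma_i(x)<\pi$, then Lemma~\ref{l:epsreg} shows that $w_i^n$ is bounded near $x$. So $u_i^n\le C$ near $x$, and $\sigma_i(x)=0$. It follows that $\sigma(x)\geq0$ for all $x$, that $\mathcal B=\{x:\sigma(x)\ne0\}$ is finite, and that $w^n$ is locally bounded in $\Sigma\setminus\mathcal B$.

If $\mathcal B=\emptyset$, then $u^n\le C$, and elliptic estimates give convergence of a subsequence of $v^n-\bar v^n$ in $C^2$. Moreover $\rho_i^n=\int K_i^ne^{u_i^n}\le Ce^{\bar u_i^n}$, so $\bar v^n=A^{-1}\bar u^n$ is bounded if all $\rho_i>0$. This is (i).

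From now on let $x\in\mathcal B$ and $\sigma=\sigma(x)$. Put $\alpha_i=\alpha_{il}$ if $x=p_l$, and $\alpha_i=0$ if $x$ is none of the $p_l$. We identify a small neighborhood of $x$ with $D_1$, so that $x=0$ and $g=e^\phi|dz|^2$. There $K_i^ne^\phi=|z|^{2\alpha_i}f_i^n$, with $f_i^n$ bounded in $C^2$.

\textbf{Step 2:} If $x=p_l$, then $\frac\sigma{4\pi}\in\omega_l-\tau\omega_l+\Z^N$ for some $\tau\in W_l$. Otherwise $\sigma\in4\pi\Z^N$.

Let $I=\{i:\sigma_i>0\}$. The principal submatrix $A_I$ is a Cartan matrix. For $i\in I$ we have $h_i^0(x)>0$. Taking the neighborhood small enough, we may assume that $f_i^n\geq 1/C$ in $D_1$ for $i\in I$, and, by Step 1, that $u_j^n\le C$ in $D_1$ for $j\notin I$. For $i\in I$ set $U_i^n=u_i^n+\log K_i^n+\phi$. Then $e^{U_i^n}dx=\mu_i^n$ and, for the Euclidean Laplacian,
\[
-\Delta U_i^n=\sum_{j\in I}a_{ij}e^{U_j^n}+O(1)\quad\text{in }D_1\setminus\{0\}.
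\]
We apply Lemma~\ref{l:quant} to $V^n=A_I^{-1}U^n$ and $\omega=A_I^{-1}(\alpha_i)_{i\in I}$. Regarding $\R^I$ as a subspace of $\R^N$, we get $\frac\sigma{4\pi}\in\omega-\tau\omega+\Z^N$, where $\tau$ is a product of reflections $s_i$ with $i\in I$. If $x$ is none of the $p_l$, then $\omega=0$. If $x=p_l$, these reflections belong to $W_l$ and fix $\omega_l-\omega$, so $\omega-\tau\omega=\omega_l-\tau\omega_l$.

\textbf{Step 3:} There is an index $i$ with $\sigma_i>0$ and $(A\sigma)_i\ge8\pi(1+\alpha_i)$.

Let $\eta\in C_c^\infty(D_2)$ equal $1$ in $D_1$, and let $Z(z)=\eta(z/r)z$ with $r$ small. Integrating by parts and using the volume bound, we have
\[
\int_{D_1}Z\cdot\nabla u_i^n\,d\mu_i^n=-\int_{D_1}\big(\dive Z+2\alpha_i\eta(z/r)\big)d\mu_i^n+O(r).
\]
As $n\to\infty$ and then $r\to0$, this tends to $-2(1+\alpha_i)\sigma_i$. On the other hand, Green's formula gives
\[
\nabla v_j^n(z)=-\frac1{2\pi}\int_{D_1}\frac{z-\zeta}{|z-\zeta|^2}\,d\mu_j^n(\zeta)+O(1)\quad\text{in }D_{1/2}.
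\]
By the symmetry of $(b_{ij})$,
\[
\sum_id_i\int_{D_1}Z\cdot\nabla u_i^n\,d\mu_i^n=-\frac1{4\pi}\sum_{i,j}b_{ij}\iint_{D_1\times D_1}\frac{(Z(z)-Z(\zeta))\cdot(z-\zeta)}{|z-\zeta|^2}\,d\mu_i^n\,d\mu_j^n+O(r).
\]
The kernel equals $1$ in $D_r\times D_r$, and elsewhere it is bounded by $Cr/\max\{|z|,|\zeta|\}$. Since $|\mu_i^n|\rightharpoonup|\mu_i|$, dominated convergence shows that the double integral tends to $\sigma_i\sigma_j$ in the same iterated limit. Therefore
\[
\sum_id_i\sigma_i\big((A\sigma)_i-8\pi(1+\alpha_i)\big)=0 .
\]
As $\sigma\ge0$ and $\sigma\neq0$, the claim follows.

\textbf{Step 4:} Conclusion.

Take $i$ as in Step 3. Along a subsequence, $u_i^n-\bar u_i^n$ converges in $L^1$ and almost everywhere to $u^*=\sum_ja_{ij}G*\mu_j$. The mean of $u^*$ over $\partial D_r$ is
\[
\Big(\frac{(A\sigma)_i}{2\pi}+o(1)\Big)\log\frac1r\ \ge\ \big(4(1+\alpha_i)+o(1)\big)\log\frac1r\qquad\text{as }r\to0 .
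\]
By Jensen's inequality on circles, $\int\kappa_ie^{u^*}=+\infty$. Fatou's lemma and the volume bound then force $\bar u_i^n\to-\infty$. By Step 1, $u_i^n\to-\infty$ locally uniformly in $\Sigma\setminus\mathcal B$. Hence $\rho_i=\mu_i(\Sigma)=\sum_{y\in\mathcal B}\sigma_i(y)>0$, and Step 2 gives $\rho_i\in\Lambda_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compact}]
By Theorem~\ref{t:volume} we can apply Proposition~\ref{p:alt}. Alternative (ii) is excluded because $\rho$ is non-critical.
\end{proof}

\begin{remark}\label{r:matrix}
Apart from Step 2 of Proposition~\ref{p:alt}, which involves only $A_I$, this section uses nothing about $A$ except \eqref{matrix}. Suppose that $N=2$, $m=0$ and $\overline{\Sigma_1^+}\cap\overline{\Sigma_2^+}=\emptyset$. Then $I$ always has one element, and $A_I=(2)$. In this case the proof of Theorem~\ref{t:compact} applies unchanged when $a_{12}=a_{21}$ is any number in $[-1,0]$, possibly depending on $n$.
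\end{remark}

\section{Low sublevels of $J_\rho$}\label{s:low}

In this section we fix integers $k_i\geq0$ and assume \ref{H1}--\ref{H4}. Let $\mathcal H$ be the space of $v\in H^1(\Sigma)^N$ with $\bar v=0$, normed by $\|v\|^2=\sum b_{ij}\int\nabla v_i\cdot\nabla v_j$. We define
\[
J_\rho(v)=\frac12\|v\|^2-\sum_id_i\rho_i\log\int K_ie^{u_i}\quad\text{in}\quad\mathcal O=\Big\{v\in\mathcal H:\int K_ie^{u_i}>0\text{ for all }i\Big\}.
\]
A critical point of $J_\rho$ becomes a solution of \eqref{toda} after adding a constant vector.

\subsection{A map defined on low sublevels}
For each $i$ we choose a compact set $Y_i\subset\Sigma_i^+\setminus\{p_1,\dots,p_m\}$, a Euclidean space $\mathbb E_i$, and a continuous map $\Phi_i:\overline{\Sigma_i^+}\to\mathbb E_i$.

\begin{enumerate}[label=(\alph*)]
\item Let $i\in\mathcal I$. After a small isotopy supported in $\Sigma_i^+$, the curve $\gamma_i$ avoids the points $p_l$, and we set $Y_i=\gamma_i$. By \ref{H4} there is a continuous map $\Pi_i:\overline{\Sigma_i^+}\to\mathbb S^1\subset\mathbb C$ whose restriction to $Y_i$ is a homeomorphism. We set $\mathbb E_i=\mathbb C^{k_i}$ and $\Phi_i=(\Pi_i,\Pi_i^2,\dots,\Pi_i^{k_i})$.
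\item Let $i\notin\mathcal I$. The components of $\Sigma_i^+$ are finitely many and have disjoint closures. We divide these closures into $k_i+1$ nonempty groups. The map $\Phi_i$ sends the groups to the $k_i+1$ vertices of a simplex in $\mathbb E_i=\R^{k_i}$ with barycenter $0$. The set $Y_i$ consists of one interior point of each group.
\end{enumerate}
We choose the points in (b) so that $Y_i\cap Y_j=\emptyset$ whenever $a_{ij}<0$. Let $\mathrm{Bar}_k(Y)$ denote the space of probability measures supported in at most $k$ points of $Y$, with the weak topology.

\begin{lemma}\label{l:moments}
\emph{(i)} For every $\eps>0$ there is $r>0$ such that each probability measure $\mu$ on $\overline{\Sigma_i^+}$ with $\int\Phi_i\,d\mu=0$ satisfies $\mu(B_x(r))\le\frac1{k_i+1}+\eps$ for all $x$.

\emph{(ii)} If $k_i\ge1$, then $|\int\Phi_i\,d\mu|\ge c_0>0$ on $\mathrm{Bar}_{k_i}(Y_i)$, and $\mu\mapsto\int\Phi_i\,d\mu\,/\,|\int\Phi_i\,d\mu|$ is a homeomorphism from $\mathrm{Bar}_{k_i}(Y_i)$ onto the unit sphere of $\mathbb E_i$.
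\end{lemma}

\begin{proof}
Write $k=k_i$. In case (b), the condition $\int\Phi_i\,d\mu=0$ says that each group has mass $\frac1{k+1}$. Moreover $\mu\mapsto\int\Phi_i\,d\mu$ identifies $\mathrm{Bar}_k(Y_i)$ with the boundary of the simplex. Both claims follow.

In case (a), fix $y\in\overline{\Sigma_i^+}$ and consider the function $\big|\sum_{a=0}^k(\Pi_i/\Pi_i(y))^a\big|^2$. It equals $(k+1)^2$ at $y$, and its integral is $k+1$ if $\int\Phi_i\,d\mu=0$. Since $\Pi_i$ is uniformly continuous, this proves (i). Every $\mu\in\mathrm{Bar}_k(Y_i)$ has an atom of mass at least $\frac1k$, so $\int\Phi_i\,d\mu\ne0$, and $c_0$ exists by compactness. By a theorem of Carath\'eodory \cite[Section 4.1]{GS}, every nonzero vector of $\mathbb C^k$ is the vector of moments of orders $1,\dots,k$ of exactly one positive measure on $\mathbb S^1$ supported in at most $k$ points. So the map in (ii) is a continuous bijection between compact Hausdorff spaces.
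\end{proof}

We define a continuous map $\Psi:\mathcal H\to\mathbb E_1\times\dots\times\mathbb E_N$ by
\[
\Psi_i(v)=\frac{\int_{\Sigma_i^+}\Phi_ie^{u_i}}{\int_{\Sigma_i^+}e^{u_i}} .
\]
It has no zeros in low sublevels of $J_\rho$.

\begin{proposition}\label{p:lower}
If $\rho$ satisfies \eqref{box}, then $J_\rho$ is bounded from below on $\{v\in\mathcal O:\Psi(v)=0\}$.
\end{proposition}

\begin{proof}
Let $f_i=\rho_ie^{u_i}/\int_{\Sigma_i^+}e^{u_i}$ in $\Sigma_i^+$ and $f_i=0$ elsewhere, and let $y_i=G*f_i$. Then $y\in\mathcal H$. Since $\int K_ie^{u_i}\le C\int_{\Sigma_i^+}e^{u_i}$, we have
\[
\rho_i\log\int K_ie^{u_i}\le\int f_iu_i-\int f_i\log f_i+C .
\]
Moreover $\sum_id_i\int f_iu_i=\langle y,v\rangle\le\frac12\|v\|^2+\frac12\|y\|^2$. As $y_j\ge\rho_j\min G$, and $b_{ij}\le0$ for $i\ne j$,
\[
\frac12\|y\|^2=\frac12\sum_{i,j}b_{ij}\int f_iy_j\le\sum_id_i\int f_iy_i+C .
\]
Combining these inequalities with $t\log t-ts\ge-e^{s-1}$, we get
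\[
J_\rho(v)\ge\sum_id_i\int(f_i\log f_i-f_iy_i)-C\ge-\sum_id_i\int e^{y_i-1}-C .
\]
By Lemma~\ref{l:moments}(i) and \eqref{box}, there are $r>0$ and $a<4\pi$, independent of $v$, such that $\int_{B_x(r)}f_i\le a$ for all $x$. Lemma~\ref{l:BM} and a covering argument give $\int e^{y_i}\le C$.
\end{proof}

\subsection{A map with values in low sublevels}
Let $\mathbb B$ be the product of the closed unit balls of the spaces $\mathbb E_i$. Its boundary $\partial\mathbb B$ consists of the points $z$ with $\max_i|z_i|=1$. If all $k_i=0$, then $\mathbb B$ is a point and $\partial\mathbb B$ is empty.

\begin{proposition}\label{p:test}
There are continuous maps $\Upsilon_\lambda:\mathbb B\to\mathcal O$, $\lambda\geq1$, with the following properties.

\emph{(i)} If $\rho$ satisfies \eqref{box}, then $J_\rho(\Upsilon_\lambda(z))\to-\infty$ as $\lambda\to+\infty$, uniformly for $z\in\partial\mathbb B$.

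\emph{(ii)} If $\lambda$ is large, then $\Psi\circ\Upsilon$ has a zero for every continuous $\Upsilon:\mathbb B\to\mathcal O$ which agrees with $\Upsilon_\lambda$ on $\partial\mathbb B$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Definition of $\Upsilon_\lambda$.

Let $z\in\mathbb B$. If $z_i\ne0$, let $\mu_i\in\mathrm{Bar}_{k_i}(Y_i)$ correspond to $z_i/|z_i|$ by Lemma~\ref{l:moments}(ii). If $z_i=0$, let $\mu_i$ be any Dirac mass on $Y_i$. Set $t_i=\lambda|z_i|$, $\ell_i=\log(1+t_i)$, $r_i(x)=\dist(x,\supp\mu_i)$ and
\[
\varphi_i(x)=\log\int\frac{d\mu_i(y)}{(1+t_i^2\dist(x,y)^2)^2}.
\]
Then $\varphi_i=0$ if $z_i=0$, and $z\mapsto\varphi_i$ is continuous with values in $H^1(\Sigma)$. With constants independent of $z$ and $\lambda$,
\begin{equation}\label{phi}
-C\le\varphi_i+4\ell_i\le4|\log r_i|+C,\qquad|\nabla\varphi_i|\le\min\{2t_i,4/r_i\}.
\end{equation}

Fix $\delta>0$ such that $(Y_i)^{3\delta}\subset\Sigma_i^+\setminus\{p_1,\dots,p_m\}$, and $(Y_i)^{3\delta}\cap Y_j=\emptyset$ whenever $a_{ij}<0$. Let $\chi_i:\Sigma\to[0,1]$ be smooth, equal to $0$ in $(Y_i)^\delta$ and to $1$ outside $(Y_i)^{2\delta}$. For $T>0$ put $\hat v=\frac12\varphi-TA^{-1}\chi$, so that
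\[
\hat u_i=(A\hat v)_i=\varphi_i+\frac12\sum_{j\ne i}a_{ij}\varphi_j-T\chi_i .
\]
Let $L_i=-2\sum_{j\ne i}a_{ij}\ell_j$. By \eqref{phi}, the middle term is at most $L_i+C$ in $\Sigma$, and at least $L_i-C$ in $(Y_i)^\delta$. Therefore, with $c,C>0$ independent of $T$,
\begin{equation}\label{mass}
\int_{(Y_i)^\delta}K_ie^{\hat u_i}\ge c\,e^{L_i-2\ell_i},\qquad\int_{\Sigma\setminus(Y_i)^{2\delta}}|K_i|e^{\hat u_i}\le Ce^{-T}e^{L_i-4\ell_i}.
\end{equation}
In the remaining region $K_i>0$. So we can fix $T$ such that $\int K_ie^{\hat u_i}\ge\frac c2e^{L_i-2\ell_i}$ for all $i$, $z$ and $\lambda$. We define $\Upsilon_\lambda(z)\in\mathcal O$ as $\hat v$ minus its mean.

\textbf{Step 2:} Proof of (i).

By \eqref{phi} we have $\int\hat u_i=L_i-4\ell_i+O(1)$, so $\log\int K_ie^{\hat u_i}-\int\hat u_i\ge2\ell_i-C$. The gradient bound in \eqref{phi} gives
\[
\int|\nabla\varphi_i|^2\le32\pi k_i\ell_i+C,\qquad\int|\nabla\varphi_i|\le C .
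\]
If $a_{ij}<0$, it also gives $\int|\nabla\varphi_i||\nabla\varphi_j|\le C$, because $Y_i\cap Y_j=\emptyset$. Hence
\[
J_\rho(\Upsilon_\lambda(z))\le2\sum_id_i(4\pi k_i-\rho_i)\ell_i+C .
\]
All the coefficients are negative, and $\max_i\ell_i=\log(1+\lambda)$ on $\partial\mathbb B$.

\textbf{Step 3:} Proof of (ii).

If $\mathbb B$ is a point, then $\Psi\equiv0$. Otherwise let $z\in\partial\mathbb B$ and choose $i$ with $|z_i|=1$. For every $\eps>0$, \eqref{phi} and \eqref{mass} give
\[
\int_{\{r_i>\eps\}}e^{\hat u_i}\le C(\eps)\lambda^{-2}\int_{\Sigma_i^+}e^{\hat u_i}.
\]
So for large $\lambda$, uniformly in $z$, the point $\Psi_i(\Upsilon_\lambda(z))$ lies within distance $c_0/2$ of the convex hull of $\Phi_i(\supp\mu_i)$. By Lemma~\ref{l:moments}(ii), this convex set has distance at least $c_0$ from the origin and contains a positive multiple of $z_i$. Hence the segment from $z_i$ to $\Psi_i(\Upsilon_\lambda(z))$ avoids the origin. The linear homotopy between $\Psi\circ\Upsilon$ and the identity thus has no zeros on $\partial\mathbb B$, and $\Psi\circ\Upsilon$ has Brouwer degree $1$.
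\end{proof}

\section{Proofs of Theorems~\ref{t:common}, \ref{t:exist}, \ref{t:square} and \ref{t:noncompact}}\label{s:proofs}

We first combine the two previous sections by means of Struwe's monotonicity argument \cite{St}.

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Choose $s_-<1<s_+$ such that $\rho/s$ satisfies \eqref{box} for $s\in[s_-,s_+]$, and set
\[
I_s(v)=sJ_{\rho/s}(v)=\frac s2\|v\|^2-\sum_id_i\rho_i\log\int K_ie^{u_i}.
\]
This is nondecreasing in $s$. By Propositions~\ref{p:lower} and \ref{p:test} we can fix $L$, and then a large $\lambda$, such that for all these $s$ we have $I_s\ge-L$ on $\{\Psi=0\}$ and $I_s\le-L-1$ on $\Upsilon_\lambda(\partial\mathbb B)$. Let $\mathcal F$ be the class of continuous maps $\Upsilon:\mathbb B\to\mathcal O$ which agree with $\Upsilon_\lambda$ on $\partial\mathbb B$. Then
\[
c(s)=\inf_{\Upsilon\in\mathcal F}\max_{\mathbb B}I_s\circ\Upsilon\ge-L ,
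\]
and $c$ is nondecreasing. We claim that $I_s$ has a critical point whenever $c$ is differentiable at $s\in(s_-,s_+)$.

By the Moser--Trudinger inequality, $v\mapsto e^{u_i}$ is compact from $\mathcal H$ to $L^2$. It follows that the integrals $\int K_ie^{u_i}$ are bounded away from zero on each set $\{\|v\|\le M,\ I_s\le M\}$. These sets are therefore closed in $\mathcal H$, and bounded Palais--Smale sequences have subsequences converging in $\mathcal O$.

Take $\eps_n\downarrow0$ and $\Upsilon^n\in\mathcal F$ with $\max I_{s+\eps_n}\circ\Upsilon^n\le c(s+\eps_n)+\eps_n$. Then $\max I_s\circ\Upsilon^n\to c(s)$. If $v\in\Upsilon^n(\mathbb B)$ and $I_s(v)\ge c(s)-\eps_n$, then for large $n$
\[
\tfrac12\|v\|^2=\frac{I_{s+\eps_n}(v)-I_s(v)}{\eps_n}\le c'(s)+3=:\tfrac12M^2 .
\]
Suppose that $I_s$ has no critical point. Then there is $\delta\in(0,\frac12)$ such that $\|\nabla I_s(v)\|\ge\delta$ whenever $\|v\|\le M+1$ and $|I_s(v)-c(s)|\le\delta$. Let $\theta:\R\to[0,1]$ be Lipschitz, equal to $0$ below $c(s)-2\delta$ and to $1$ above $c(s)-\delta$. Consider the flow of
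\[
-\theta(I_s)\frac{\nabla I_s}{1+\|\nabla I_s\|}.
\]
It has speed at most $1$ and does not increase $I_s$, so it exists in $\mathcal O$ for all positive times. It fixes $\Upsilon_\lambda(\partial\mathbb B)$. Along a trajectory starting at one of the points $v$ above, by time $1$ either $I_s$ has fallen below $c(s)-\delta$, or it has decreased by at least $\delta^2/(1+\delta)$. For large $n$, the time-one map therefore turns $\Upsilon^n$ into an element of $\mathcal F$ on which $I_s<c(s)$. This contradiction proves the claim.

Hence \eqref{toda} is solvable with parameters $\rho/s_n$ for some sequence $s_n\to1$. By Theorem~\ref{t:compact} we can pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:common}]
All the $\Gamma_i$ equal $\partial\Sigma^+$, and all the gradients point into $\Sigma^+$ there, so \ref{H2} holds. If $\Sigma^+$ has more than $\max_i k_i$ components, then $\mathcal I=\emptyset$. Otherwise the closure $S$ of some component is a compact orientable surface which is neither a disc nor a sphere. Its interior contains a simple closed curve on which some map $S\to\mathbb S^1$ has degree one. Indeed, we can take a non-separating curve if $S$ has positive genus, and a curve parallel to a boundary circle if it does not. By the homotopy extension property, each of $N$ disjoint parallel copies of this curve is a retract of $S$, and hence of $\overline{\Sigma^+}$. In both cases \ref{H4} holds, and Theorem~\ref{t:exist} applies.
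\end{proof}

The remaining two theorems concern the $SU(3)$ system with $m=0$. Its solutions are the zeros in $H^1(\Sigma)^2$ of the map $F$ given by
\[
F_i(v)=v_i-(1-\Delta)^{-1}\big(v_i+h_ie^{u_i}-\rho_i\big),
\]
which is a smooth compact perturbation of the identity. If \ref{H2} holds and $\rho$ is non-critical, let $\deg(h,\rho)$ be the Leray--Schauder degree of $F$ in large balls. By Theorem~\ref{t:compact} it is well defined and constant along paths of such data. Theorem~\ref{t:square} follows at once from the next lemma.

\begin{lemma}\label{l:odd}
Under the assumptions of Theorem~\ref{t:square}, $\deg(h,\rho)$ is odd.
\end{lemma}

\begin{proof}
Multiplying $h_1$ by a suitable positive function, we obtain a function $f$ with $\int f>0$. Hypothesis \ref{H2} holds along the segment from $(h_1,h_2)$ to $(f,f)$. So we may assume that $h_1=h_2=f$ and $\rho_1=\rho_2=6\pi$. Then $F$ commutes with the exchange of the two components. By Lemma~\ref{l:parity}, $\deg(h,\rho)$ has the parity of the degree of the scalar equation
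\begin{equation}\label{scalar}
-\Delta v=fe^v-\lambda
\end{equation}
at $\lambda=6\pi$. Now $v/2$ solves \eqref{toda} with $N=1$, potential $f/2$ and parameter $\lambda/2$. Thus the degree of \eqref{scalar} is the same for all $\lambda\in(0,8\pi)$. It suffices to show that for small $\lambda$ there is exactly one solution, and that it is nondegenerate.

Let $v^n$ solve \eqref{scalar} with $\lambda_n\downarrow0$. By Theorem~\ref{t:volume} and Proposition~\ref{p:alt}, along a subsequence $v^n\le C$ and $v^n-\bar v^n$ converges in $C^2$. If $\bar v^n$ had a bounded subsequence, we would obtain a solution of $-\Delta v=fe^v$. This would give $\int f=-\int e^{-v}|\nabla v|^2\le0$, which is false. So $v^n\to-\infty$ uniformly, and hence $v^n-\bar v^n\to0$.

For small $\lambda$, every solution therefore has the form $v=y+\log(\lambda/\int fe^y)$, where $y$ is close to $0$ in $C^0(\Sigma)$ and
\[
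y=\lambda\,\frac{G*(fe^y)}{\int fe^y}.
\]
By the implicit function theorem there is exactly one such $y$. Finally, suppose that $-\Delta\xi=fe^v\xi$. Then $\int fe^y\xi=0$, so $|\bar\xi|\le C\|\xi-\bar\xi\|_{L^2}$. Hence $\int|\nabla\xi|^2\le C\lambda\int\xi^2\le C\lambda\int|\nabla\xi|^2$, and $\xi=0$ if $\lambda$ is small.
\end{proof}

From now on $\Sigma$ is the round sphere of area $1$ and $m=0$. We have $\Delta x_3=-8\pi x_3$, $|\nabla x_3|^2=4\pi(1-x_3^2)$ and $\D\nabla x_3=0$. Moreover \eqref{toda} gives $\int u_i\Delta x_3=-\sum_ja_{ij}\int x_3h_je^{u_j}$. So \eqref{poho} with $X=\nabla x_3$ becomes
\begin{equation}\label{KW}
\sum_id_i\int\Big(\nabla x_3\cdot\nabla h_i+\big((A\rho)_i-8\pi\big)x_3h_i\Big)e^{u_i}=0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:nonex}]
Each integrand in \eqref{KW} would be positive almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:noncompact}]
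Denote the pair of potentials by $h^t$. The positive regions are caps of angular radius $\pi/3$, whose centers form the angle $t$. So \ref{H2} holds for $t\ne2\pi/3$, and $\deg(h^t,\rho)$ is constant on each of the intervals $[0,2\pi/3)$ and $(2\pi/3,\pi]$. On the first interval it is odd, by Lemma~\ref{l:odd} applied at $t=0$.

On the second interval the closed caps are disjoint. By Remark~\ref{r:matrix} we can move $a_{12}=a_{21}$ from $-1$ to $0$ without changing the degree. The first equation then becomes $-\Delta v_1=h_1e^{2v_1}-\rho_1$, and \eqref{KW} with $N=1$ reads
\[
\int\Big(4\pi(1-x_3^2)+(2\rho_1-8\pi)\,x_3\big(x_3-\tfrac12\big)\Big)e^{2v_1}=0 .
\]
Here $0<2\rho_1-8\pi<8\pi$. The second term in the bracket is negative only for $0<x_3<\frac12$, and there the bracket is at least $3\pi-\frac\pi2$. So the decoupled system has no solution, and the degree is $0$.

The two degrees differ. By homotopy invariance, there are $t_n\to2\pi/3$ and solutions $v^n$ with $\|v^n\|_{H^1}\to+\infty$. If $\int(e^{u_1^n}+e^{u_2^n})$ were bounded along a subsequence, Proposition~\ref{p:alt} would give a convergent subsequence of $v^n$, because that proposition needs only regular nodal lines and $\rho$ is non-critical. Hence $\int(e^{u_1^n}+e^{u_2^n})\to+\infty$.
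\end{proof}

\end{document}
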